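# Global Optimality and Spurious Modes of the MAP Estimator in PDE-Regression Models with Random Design

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the landscape of the maximum a posteriori (MAP) objective in the regression model $Y=\mathscr G(\theta)(X)+\varepsilon$ with a nonlinear forward map $\mathscr G$. Statistical guarantees are available for its global minimiser, whereas local algorithms return stationary points. For the Darcy problem we show that, with high probability, the objective has exactly one stationary point in an arbitrarily large $C^2$-ball. This point is a global minimiser, and a Polyak–Łojasiewicz inequality holds on the whole ball, so a stationary point can be certified regardless of how it was found. We then show that the norm restriction cannot be removed. On every three-dimensional smooth domain there are positive smooth sources and ground truths for which the objective has any prescribed number of inconsistent local minimisers. They are separated from the truth by log-likelihood barriers proportional to the sample size. These barriers trap descent methods forever and local Markov chains for an exponentially long time.

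## 1 Introduction

Let $\mathcal O\subset\mathbb R^d$ be a bounded domain with smooth boundary. We observe
$$Y_i=u_f(X_i)+\varepsilon_i,\qquad i=1,\dots,N,$$
with uniformly distributed design points $X_i$ and standard Gaussian errors $\varepsilon_i$. The regression function solves the *Darcy problem*
$$\operatorname{div}(f\nabla u)=g\ \text{ on }\mathcal O,\qquad u=0\ \text{ on }\partial\mathcal O. \tag{1.1}$$
The source $g>0$ is known and the conductivity $f$ is to be recovered. This model describes steady groundwater flow and is a standard benchmark for Bayesian inversion (Stuart, 2010; Nickl, 2023).

One writes $f=\Psi\circ\theta$ for a link function $\Psi$ and minimises a least squares criterion with a Sobolev penalty on $\theta$. The minimiser is the MAP estimator under a Gaussian prior. It attains the minimax prediction rate, as shown by Nickl, van de Geer and Wang (2020) for white noise and by Siebel (2024) for random design. Giordano and Nickl (2020) prove posterior contraction. For recent work on minimax rates for $f$ and its functionals, see Liu, Chang and Hu (2026) and the work of Reiß and Wang discussed there.

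The guarantees for the MAP estimator concern a *global* minimiser of a non-convex function. In practice one runs a local method and accepts the stationary point it returns. Existing theory for such methods is local as well. Nickl and Wang (2024), Bohr and Nickl (2024) and Nickl (2023) prove convexity on a neighbourhood of the truth that shrinks with $N$, and start their algorithms there. Wang (2026) reaches this neighbourhood in polynomial time with a different, convex estimator, and describes its complement as a region of potential multimodality. The deterministic theory also works on sufficiently small sets (Hanke, Neubauer and Scherzer, 1995; Chavent,  2009). On the negative side, Bandeira, Maillard, Nickl and Wang (2023) exhibit barriers for Markov chains in regression models whose forward maps are built for that purpose. To our knowledge, it has been open whether the Darcy objective itself has spurious modes.

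We answer this question in two parts.

* **There are no spurious stationary points of bounded size** (Theorem 3.2). For every domain, every positive smooth source and every fixed $M$, the objective has with high probability a single stationary point satisfying $\|\theta\|_{C^2}\le M$. No closeness to the truth, dimension truncation or bound on the penalty is assumed.
* **There are spurious modes of unbounded size** (Theorem 3.3 and Corollary 3.4). For $d=3$, every domain and every regular link function, a source consisting of constant recharge and $n$ wells produces $n-1$ inconsistent local minimisers for an open set of truths. The barriers around them are of order $N$.

The first result rests on the density of the range of the linearised forward map. The second rests on the strict subadditivity of Newtonian capacity.

**Organisation of the paper.** Section 2 introduces a general model and states a landscape theorem under analytic conditions on the forward map. Section 3 contains the results for the Darcy problem. All proofs are in Section 4.

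## 2 A general statistical inverse problem

**Notation 2.1.** We assume $\operatorname{vol}(\mathcal O)=1$. Constants $c,C>0$ may change from line to line and never depend on $N$. We write $A\lesssim B$ for $A\le CB$. The norm and inner product of $L^2(\mathcal O)$ carry no subscript.

### 2.1 Hölder and Sobolev spaces

Let $C^t$ and $H^t$ denote the Hölder spaces on $\overline{\mathcal O}$ and the Sobolev spaces on $\mathcal O$. Fix an integer $\alpha>2+d/2$, and let $\mathscr H=H^\alpha_c$ be the closure of $C_c^\infty(\mathcal O)$ in $H^\alpha$. Put
$$\mathscr B=\{\theta\in C^1:\theta|_{\partial\mathcal O}=0\},\qquad \mathscr U_M=\{\theta\in\mathscr H:\|\theta\|_{C^2}\le M\}.$$
The sets $\mathscr U_M$ are closed, convex and unbounded in $\mathscr H$, and they exhaust $\mathscr H$. For $0\le t\le s$ and $b=(j+d/2)/s<1$ we use the interpolation inequalities
$$\|w\|_{H^t}\lesssim\|w\|^{1-t/s}\|w\|_{H^s}^{t/s},\qquad \|w\|_{C^j}\lesssim\|w\|^{1-b}\|w\|_{H^s}^{b}. \tag{2.1}$$

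### 2.2 The measurement model

Given a forward map $\mathscr G:\mathscr B\to C^0$ and a ground truth $\theta_0\in\mathscr H$, the data $D_N=(Y_i,X_i)_{i\le N}$ are
$$Y_i=\mathscr G(\theta_0)(X_i)+\varepsilon_i .$$
The $X_i$ are uniform on $\mathcal O$, the $\varepsilon_i$ are $N(0,1)$, and all are independent. A different known noise level can be absorbed into $\mathscr G$. We write $\langle v,w\rangle_N=N^{-1}\sum_iv(X_i)w(X_i)$ and $\|\cdot\|_N$ for the associated norm, and use the same notation for the vectors $Y$ and $\varepsilon$.

### 2.3 Maximum a posteriori estimator

Let $s\ge\alpha$ be the smoothness of the regression function and set $r=r_N=N^{-s/(2s+d)}$. A MAP estimator is a global minimiser over $\mathscr H$ of
$$J(\theta)=\tfrac12\|Y-\mathscr G(\theta)\|_N^2+\tfrac{r^2}2\|\theta\|_{H^\alpha}^2 .$$
We denote by $\nabla J$ the gradient in $\mathscr H$, and call $\theta$ *stationary* if $\nabla J(\theta)=0$. As in Siebel (2024), accuracy is measured by
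$$\mathfrak d(\theta)^2=\|\mathscr G(\theta)-\mathscr G(\theta_0)\|^2+r^2\|\theta\|_{H^\alpha}^2 .$$

### 2.4 A landscape result

**Condition 2.2 (Forward map).** There is $\iota\ge0$ with $2\iota/s+(1+d/2)/\alpha<1$ such that the following hold.

**C1) Differentiability.** The map $\mathscr G:\mathscr B\to C^0$ is twice continuously Fréchet differentiable. The maps $\mathscr G$, $D\mathscr G$ and $D^2\mathscr G$ are bounded on bounded sets.

**C2) Injectivity and dense range.** The map $\mathscr G$ is injective, and $D\mathscr G_\theta[C_c^\infty]$ is dense in $L^2$ for every $\theta\in\mathscr B$.

**C3) Tame estimates.** Let $\theta\in\mathscr U_M$ and $\theta'\in\mathscr H$ with $\|\theta'\|_{H^\alpha}\le L$. Put $e=\mathscr G(\theta)-\mathscr G(\theta')$ and $\delta=\|\theta-\theta'\|_{C^1}$. Then $\|\mathscr G(\theta)\|_{H^s}\lesssim1+\|\theta\|_{H^\alpha}$, and there is $h\in\mathscr H$ with
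$$\|D\mathscr G_\theta h-e\|\lesssim\delta\|e\|,\qquad \|D\mathscr G_\theta h-e\|_{H^s}+\|h-(\theta-\theta')\|_{H^\alpha}\lesssim\delta\,(1+\|\theta\|_{H^\alpha}).$$
The constants depend on $M$ and $L$ but not otherwise on $\theta,\theta'$.

**C4) Stability and curvature.** Uniformly for $\theta,\theta'$ in bounded subsets of $\mathscr H$, and for all $h\in\mathscr H$,
$$\|\theta-\theta'\|\lesssim\|\mathscr G(\theta)-\mathscr G(\theta')\|_{H^\iota},\qquad \|h\|\lesssim\|D\mathscr G_\theta h\|_{H^\iota},\qquad \|D\mathscr G_\theta h\|_{H^s}\lesssim\|h\|_{H^\alpha},$$
$$\|D^2\mathscr G_\theta[h,h]\|\lesssim\|h\|_{C^1}\|h\|,\qquad \|D^2\mathscr G_\theta[h,h]\|_{H^s}\lesssim\|h\|_{C^1}\|h\|_{H^\alpha}.$$

**Remark 2.3.** The density in C2) is the global ingredient. Condition C3) is a version of the tangential cone condition of Hanke, Neubauer and Scherzer (1995), with bounds that grow only linearly in $\|\theta\|_{H^\alpha}$. Guarantees for all stationary points have precedents in high-dimensional regression (Loh and Wainwright, 2015; Mei, Bai and Montanari, 2018).

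For $L>0$ put $M_L=1+\sup\{\|\theta\|_{C^2}:\theta\in\mathscr H,\ \|\theta\|_{H^\alpha}\le L\}$.

**Theorem 2.4 (Landscape).** *Assume Condition 2.2, and let $L>0$ and $M\ge M_L$. There are $c,C,N_0$ such that for $N\ge N_0$ and $\|\theta_0\|_{H^\alpha}\le L$ the following hold with probability at least $1-\exp(-N^c)$.*

*i) Every $\theta\in\mathscr U_M$ satisfies*
$$\mathfrak d(\theta)\le C\big(r+r^{-1}\|\nabla J(\theta)\|_{H^\alpha}\big). \tag{2.2}$$

*ii) The function $J$ has exactly one stationary point $\theta^\star$ in $\mathscr U_M$, and every $\theta\in\mathscr U_M$ satisfies*
$$c\,r^2\|\theta-\theta^\star\|_{H^\alpha}^2\le J(\theta)-J(\theta^\star)\le C\,r^{-2}\|\nabla J(\theta)\|_{H^\alpha}^2. \tag{2.3}$$

The upper bound in (2.3) is the gradient inequality of Polyak (1963). It has the usual consequence.

**Corollary 2.5 (Gradient descent).** *On the same event, let $\vartheta_{k+1}=\vartheta_k-\gamma\nabla J(\vartheta_k)$ with any starting point $\vartheta_0$ and step size $0<\gamma\le c$. As long as the iterates remain in $\mathscr U_M$,*
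$$J(\vartheta_k)-J(\theta^\star)\le(1-c\gamma r^2)^k\,\big(J(\vartheta_0)-J(\theta^\star)\big).$$

Since $r^{-2}<N$, a run with fixed step size either leaves $\mathscr U_M$, which can be observed, or reduces the optimality gap by a factor $\tau$ within $O(N\log(1/\tau))$ steps.

## 3 Application: PDE constrained regression models

**Definition 3.1 (Link function).** A *link function* is a smooth bijection $\Psi:\mathbb R\to(f_{\min},\infty)$ with $f_{\min}\ge0$, $\Psi'>0$ and $\Psi(0)=1$. It is *regular* if $f_{\min}>0$ and all its derivatives of order at least one are bounded.

Let $g\in C^\infty(\overline{\mathcal O})$ be strictly positive. Let $\mathscr G(\theta)=u_{\Psi\circ\theta}$ be the solution of (1.1), and take $s=\alpha+1$. Then $r=N^{-(\alpha+1)/(2(\alpha+1)+d)}$, and for regular links $J$ is, up to sign, the objective studied by Siebel (2024).

**Theorem 3.2 (Unique stationary point – Darcy problem).** *Let $\alpha\ge5+d/2$ and let $\Psi$ be any link function, for example $\Psi=\exp$.*

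*i) Condition 2.2 holds with $\iota=2$, so Theorem 2.4 and Corollary 2.5 apply. On the event of Theorem 2.4, the unique stationary point in $\mathscr U_M$ satisfies*
$$\|\mathscr G(\theta^\star)-\mathscr G(\theta_0)\|\lesssim r,\qquad \|\Psi\circ\theta^\star-\Psi\circ\theta_0\|\lesssim r^{\frac{\alpha-1}{\alpha+1}}.$$

*ii) If in addition $\Psi$ is regular and $\alpha>1+5d/2$, then for large $N$, with probability at least $1-\exp(-N^c)$, the point $\theta^\star$ is a global minimiser of $J$ on $\mathscr H$.*

The next result shows that the restriction to $\mathscr U_M$ is necessary.

**Theorem 3.3 (Spurious modes – Darcy problem).** *Let $d=3$, $\alpha\ge4$ and $n\ge2$, and let $\Psi$ be any regular link function. For every smooth bounded domain $\mathcal O$ there are a strictly positive source $g\in C^\infty(\overline{\mathcal O})$, functions $\theta^{(1)},\dots,\theta^{(n)}\in C_c^\infty(\mathcal O)$ and constants $c,\rho>0$ with the following property.*

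*Let $\mathscr A_k$ be the closed ball of radius $\rho$ around $\theta^{(k)}$ in $\mathscr H$. For every ground truth $\theta_0\in\mathscr A_1$ there are deterministic sets $\mathscr W_k\supset\mathscr A_k$, at mutual $L^\infty$-distance greater than $\rho$, such that*
$$\|\mathscr G(\theta)-\mathscr G(\theta_0)\|\ge c\qquad\text{for all }\theta\in\mathscr W_2\cup\dots\cup\mathscr W_n .$$
*For large $N$, with probability at least $1-e^{-cN}$:*

*i) each $\mathscr W_k$ contains a local minimiser of $J$ on $\mathscr H$;*

*ii) $J(\theta)\ge J(\vartheta)+c$ for all $\theta\notin\bigcup_k\mathscr W_k$ and all $\vartheta\in\bigcup_k\mathscr A_k$.*

Consequently, a sequence that starts in $\mathscr A_k$, does not increase $J$, and makes steps of $L^\infty$-size at most $\rho$ never leaves $\mathscr W_k$. For $k\ge2$ it is inconsistent even in prediction loss.

The barriers also affect sampling. Let $\Pi'$ be a centred Gaussian probability measure on $\mathscr H$ with full support. Let the prior $\Pi_N$ be the law of $\theta'/a_N$, where $\theta'\sim\Pi'$ and $1\le a_N=o(\sqrt N)$. Denote the posterior by $\Pi(\cdot\,|D_N)$.

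**Corollary 3.4 (Slow mixing).** *In the setting of Theorem 3.3, the following holds for large $N$ with probability at least $1-e^{-cN}$. Consider any Markov chain that leaves $\Pi(\cdot\,|D_N)$ invariant and is started from the posterior conditioned on $\mathscr W_k$. The probability that it leaves $\mathscr W_k$ within $T$ steps, without making a step of $L^\infty$-size greater than $\rho$, is at most $Te^{-cN}$.*

**Remark 3.5 (Mechanism and scope).**

i) The source consists of $n$ small wells on a constant background. To fit the data, some well must feed a distant region of high hydraulic head through thin conductive channels. The data hardly reveal which well does so.

A well raised to that head leaks, because $f\ge f_{\min}$. The leak is a capacity and grows like the cube root of the raised volume. Sharing the task between wells therefore loses more water than the data allow, and every continuous transition from one well to another has to pass through such a shared state.

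ii) For $\alpha\ge7$, Theorem 3.2 forces the $C^2$-norms of the spurious minimisers to diverge in probability, although the starting regions $\mathscr A_k$ do not depend on $N$.

iii) The threshold $N_0$ in Theorem 2.4 comes from a compactness argument and is not explicit. The proof of Theorem 3.3 uses $d=3$, $f_{\min}>0$ and a non-constant source. We do not know whether spurious modes exist for $d=2$, for $\Psi=\exp$, or for constant $g$.

### Comments on further models

The density in C2) is natural when a function of $d$ variables is recovered from an interior observation depending on $d$ variables. It holds for the stationary Schrödinger equation with positive boundary data, where the linearisation is an inverse elliptic operator composed with multiplication by a nowhere vanishing function. It is not to be expected when an initial condition is recovered from space-time data, as in Navier–Stokes data assimilation.

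## 4 Appendix

### 4.1 Proofs of Section 2

Put $|w|_r^2=\|w\|^2+r^2\|w\|_{H^s}^2$. We work on the event of Lemma 4.2, on which $\|\varepsilon\|_N\le2$ and, for all $v,w\in H^s$,
$$|\langle v,w\rangle_N-\langle v,w\rangle|\le\omega_N|v|_r|w|_r,\qquad |\langle\varepsilon,w\rangle_N|\le Cr|w|_r, \tag{4.1}$$
where $\omega_N\to0$. The rest of the argument is deterministic.

Write $e=\mathscr G(\theta)-\mathscr G(\theta_0)$, $\mathfrak d=\mathfrak d(\theta)$ and $\mathfrak d_+=\mathfrak d+r$. By C3), $|e|_r\lesssim\mathfrak d_+$ on $\mathscr U_M$. The derivative of $J$ is
$$\langle\nabla J(\theta),h\rangle_{H^\alpha}=\langle e-\varepsilon,D\mathscr G_\theta h\rangle_N+r^2\langle\theta,h\rangle_{H^\alpha}. \tag{4.2}$$

**Proof of Theorem 2.4.**

*Step 1: a crude bound.* Take $h=\theta\in\mathscr U_M$ in (4.2). By C1), the first term on the right is bounded by a constant. Hence $r^2\|\theta\|_{H^\alpha}^2\le\|\nabla J(\theta)\|_{H^\alpha}\|\theta\|_{H^\alpha}+C$, and
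$$\mathfrak d\lesssim1+r^{-1}\|\nabla J(\theta)\|_{H^\alpha}.$$
This proves (2.2) when $\|\nabla J(\theta)\|_{H^\alpha}\ge r$. In the remaining case it gives $r\|\theta\|_{H^\alpha}\le C$.

*Step 2: a small gradient forces closeness to the truth.* We claim that
$$\sup\{\|\theta-\theta_0\|_{C^1}:\theta\in\mathscr U_M,\ \|\nabla J(\theta)\|_{H^\alpha}\le r\}\longrightarrow0,$$
uniformly over admissible truths and over samples in the event above.

Suppose not, and take a sequence of counterexamples $(\theta_N,\theta_{0,N})$ with $N\to\infty$. Both components are bounded in $C^2$. Along a subsequence they converge in $\mathscr B$ to distinct limits $\bar\theta$ and $\bar\theta_0$. For fixed $h\in C_c^\infty$, Step 1 and (4.2) give
$$|\langle\mathscr G(\theta_N)-\mathscr G(\theta_{0,N})-\varepsilon,\ D\mathscr G_{\theta_N}h\rangle_N|\le Cr\|h\|_{H^\alpha}\longrightarrow0 .$$
By (4.1), $\langle v,w\rangle_N\to\langle v,w\rangle$ and $\langle\varepsilon,w\rangle_N\to0$ for fixed smooth $v,w$. Since $\|\varepsilon\|_N\le2$, these limits extend to uniformly convergent sequences of continuous functions. So C1) yields
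$$\langle\mathscr G(\bar\theta)-\mathscr G(\bar\theta_0),D\mathscr G_{\bar\theta}h\rangle=0\qquad\text{for all }h\in C_c^\infty .$$
By C2), $\bar\theta=\bar\theta_0$, a contradiction.

*Step 3: proof of i).* Let $\|\nabla J(\theta)\|_{H^\alpha}\le r$, and take $h$ from C3) with $\theta'=\theta_0$. By Step 2, $\delta=o(1)$. Therefore
$$|D\mathscr G_\theta h-e|_r+r\|h-(\theta-\theta_0)\|_{H^\alpha}=o(1)\,\mathfrak d_+ .$$
In particular, $|D\mathscr G_\theta h|_r+r\|h\|_{H^\alpha}\lesssim\mathfrak d_+$. Inserting this into (4.2) and using (4.1), we obtain
$$Cr^{-1}\mathfrak d_+\|\nabla J(\theta)\|_{H^\alpha}\ge\langle\nabla J(\theta),h\rangle_{H^\alpha}\ge\mathfrak d^2-o(1)\mathfrak d_+^2-Cr\mathfrak d_+ .$$
For large $N$ this implies (2.2).

*Step 4: convexity near the truth.* Let $\mathscr N_K=\{\theta\in\mathscr H:\mathfrak d(\theta)\le Kr\}$. This set lies in the ball of radius $K$ in $\mathscr H$. Put $a=\iota/s$ and $b=(1+d/2)/\alpha$, so that $2a+b<1$.

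For $\theta_1,\theta_2\in\mathscr N_K$, conditions C3) and C4) together with (2.1) give
$$\|\theta_1-\theta_2\|\lesssim r^{1-a},\qquad\|\theta_1-\theta_2\|_{C^1}\lesssim r^{1-a-b}. \tag{4.3}$$
By C4), the image under $\mathscr G$ of the segment $[\theta_1,\theta_2]$ deviates from its chord by $O(r^{2-2a-b})=O(r)$ in $L^2$. Hence the segment lies in $\mathscr N_{K'}$ for some $K'$ depending on $K$.

Now let $\theta\in\mathscr N_{K'}$ and $h\in\mathscr H$, and put $\nu^2=\|D\mathscr G_\theta h\|^2+r^2\|h\|_{H^\alpha}^2$. By C4) and (2.1),
$$|D\mathscr G_\theta h|_r\lesssim\nu,\qquad\|h\|\lesssim r^{-a}\nu,\qquad\|h\|_{C^1}\lesssim r^{-a-b}\nu .$$
It follows that $|D^2\mathscr G_\theta[h,h]|_r\lesssim r^{-2a-b}\nu^2$. Since $|e|_r\lesssim r$, (4.1) yields
$$\begin{aligned}D^2J_\theta[h,h]&=\|D\mathscr G_\theta h\|_N^2+r^2\|h\|_{H^\alpha}^2+\langle e-\varepsilon,D^2\mathscr G_\theta[h,h]\rangle_N\\&\ge(1-C\omega_N-Cr^{1-2a-b})\,\nu^2\ \ge\ \tfrac12r^2\|h\|_{H^\alpha}^2\end{aligned}\tag{4.4}$$
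for large $N$.

*Step 5: proof of ii).* We have
$$2\big(J(\theta)-J(\theta_0)\big)=\|e\|_N^2-2\langle\varepsilon,e\rangle_N+r^2\big(\|\theta\|_{H^\alpha}^2-\|\theta_0\|_{H^\alpha}^2\big).$$
With (4.1), this gives on $\mathscr U_M$
$$\tfrac14\mathfrak d^2-Cr^2\le J(\theta)-J(\theta_0)\le\mathfrak d^2+Cr^2. \tag{4.5}$$

The function $J$ is coercive. It is weakly lower semicontinuous because $\mathscr H$ embeds compactly into $C^1$. It therefore has a minimiser $\theta^\star$ over $\mathscr U_M$. As $\theta_0\in\mathscr U_M$, (4.5) gives $\mathfrak d(\theta^\star)\lesssim r$. By (4.3) and (2.1), $\|\theta^\star-\theta_0\|_{C^2}\to0$. So $\theta^\star$ is an interior point of $\mathscr U_M$, and is stationary.

Fix a large constant $K$ and let $\theta\in\mathscr U_M$. If $\mathfrak d(\theta)\ge Kr$, then (4.5) gives $\mathfrak d^2/8\le J(\theta)-J(\theta^\star)\le2\mathfrak d^2$. Moreover $r\|\theta-\theta^\star\|_{H^\alpha}\lesssim\mathfrak d$, and $\mathfrak d\lesssim r^{-1}\|\nabla J(\theta)\|_{H^\alpha}$ by (2.2). This proves (2.3) in that case.

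If $\mathfrak d(\theta)\le Kr$, then (4.4) holds along $[\theta,\theta^\star]$, and (2.3) follows by Taylor expansion at each endpoint. Uniqueness of the stationary point is immediate from (2.3). ∎

**Proof of Corollary 2.5.** By C1), $|D^2J_\theta[h,h]|\le C\|h\|_{H^\alpha}^2$ on the convex set $\mathscr U_M$. For small $\gamma$ we thus have $J(\vartheta_{k+1})\le J(\vartheta_k)-\frac\gamma2\|\nabla J(\vartheta_k)\|_{H^\alpha}^2$. Now apply (2.3). ∎

### 4.2 Proofs of Section 3

Write $L_fw=\operatorname{div}(f\nabla w)$, and let $V_f$ be its inverse under zero boundary conditions. We use the Moser estimates (Taylor, 2011, Chapter 13)
$$\|vw\|_{H^k}\lesssim\|v\|_\infty\|w\|_{H^k}+\|v\|_{H^k}\|w\|_\infty,\qquad\|T(v)\|_{H^k}\le C(T,\|v\|_\infty)\,(1+\|v\|_{H^k}),$$
where $T$ is smooth.

**Proof of Theorem 3.2.** The inequality between the indices in Condition 2.2 follows from $\alpha\ge5+d/2$. Let $f=\Psi(\theta)$ and $u=\mathscr G(\theta)$.

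*C1).* By Lemma 4.3 a), $L_f$ is an isomorphism from $\{w\in C^{3/2}:w|_{\partial\mathcal O}=0\}$ onto $\{\operatorname{div}A:A\in C^{1/2}\}$. It depends linearly on $f\in C^1$. So $\mathscr G$ is smooth, with
$$D\mathscr G_\theta h=-V_f\operatorname{div}\big(\Psi'(\theta)h\nabla u\big),$$
$$D^2\mathscr G_\theta[h,h]=-V_f\operatorname{div}\big(2\Psi'(\theta)h\nabla D\mathscr G_\theta h+\Psi''(\theta)h^2\nabla u\big).$$
The bounds on bounded sets follow from the same lemma.

*C2).* We first recall a known stability argument (compare Bonito et al., 2017, and Nickl, van de Geer and Wang, 2020). For $k\in\mathscr B$ and $\sigma=k/f$, integration by parts gives
$$\int\sigma\operatorname{div}(k\nabla u)=\int g\sigma^2+\tfrac12\int f\nabla u\cdot\nabla(\sigma^2)=\tfrac12\int g\sigma^2 .$$
Hence $\|k\|\lesssim\|\operatorname{div}(k\nabla u)\|$.

Let $f'=\Psi(\theta')$ and $u'=\mathscr G(\theta')$. For $k=f'-f$ we have $\operatorname{div}(k\nabla u)=L_{f'}(u-u')$. For $k=\Psi'(\theta)h$ we have $\operatorname{div}(k\nabla u)=-L_fD\mathscr G_\theta h$. This proves injectivity, and also the first two estimates of C4) with $\iota=2$.

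To prove density, let $\varphi\in L^2$ be orthogonal to $D\mathscr G_\theta[C_c^\infty]$, and put $p=V_f\varphi$. Then
$$\int\Psi'(\theta)\,h\,\nabla u\cdot\nabla p=0\qquad\text{for all }h\in C_c^\infty,$$
so $\nabla u\cdot\nabla p=0$ almost everywhere. Since $f\nabla u$ is bounded, we may test (1.1) with $p^2\in W^{1,1}_0$. This gives
$$\int gp^2=-2\int pf\,\nabla u\cdot\nabla p=0 .$$
Thus $p=0$ and $\varphi=0$.

*C3).* The bound on $\|u\|_{H^{\alpha+1}}$ is Lemma 4.3 b). Put $k=f-f'$ and $h=k/\Psi'(\theta)$. This function is $\theta-\theta'$ times an element of $H^\alpha$, so it lies in $\mathscr H$.

By Taylor's formula, $h-(\theta-\theta')=(\theta-\theta')^2T(\theta,\theta')$ with $T$ smooth. The Moser estimates bound its $H^\alpha$-norm by $C\delta(1+\|\theta\|_{H^\alpha})$.

Next, $L_fe=-\operatorname{div}(k\nabla u')$, and therefore
$$D\mathscr G_\theta h-e=-V_f\operatorname{div}(k\nabla e).$$
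For $\varphi\in L^2$, two integrations by parts give
$$|\langle D\mathscr G_\theta h-e,\varphi\rangle|=|\langle e,\operatorname{div}(k\nabla V_f\varphi)\rangle|\lesssim\delta\|e\|\,\|\varphi\|.$$
Finally, $\|k\|_{C^1}+\|e\|_{C^{3/2}}\lesssim\delta$ and $\|k\|_{H^\alpha}+\|e\|_{H^{\alpha+1}}\lesssim1+\|\theta\|_{H^\alpha}$. Hence
$$\|k\nabla e\|_{H^\alpha}\lesssim\delta(1+\|\theta\|_{H^\alpha}),\qquad\|k\nabla e\|_{C^{1/2}}\lesssim\delta .$$
Lemma 4.3 b) now gives the required $H^{\alpha+1}$-bound.

*C4).* By Lemma 4.3, $w=D\mathscr G_\theta h$ satisfies
$$\|w\|_{H^1}\lesssim\|h\|,\qquad\|w\|_{C^{3/2}}\lesssim\|h\|_{C^1},\qquad\|w\|_{H^{\alpha+1}}\lesssim\|h\|_{H^\alpha}.$$
So the field $A=2\Psi'(\theta)h\nabla w+\Psi''(\theta)h^2\nabla u$ satisfies $\|A\|\lesssim\|h\|_{C^1}\|h\|$ and $\|A\|_{H^\alpha}+\|A\|_{C^{1/2}}\lesssim\|h\|_{C^1}\|h\|_{H^\alpha}$. Another application of Lemma 4.3 gives the curvature bounds.

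The rates in i) follow from (2.2) and (4.3).

For ii) we use Siebel (2024, Corollary 2.7 and Theorem 3.2). Under the assumptions of ii), a global minimiser $\hat\theta$ of $J$ exists and satisfies $\mathfrak d(\hat\theta)\le Kr$ with probability at least $1-C\exp(-Nr^2)$, for a constant $K$ depending on $L$. Then $\hat\theta$ is a stationary point in $\mathscr U_{M'}$ for a fixed $M'\ge M$. Theorem 2.4, applied with $M'$, gives $\hat\theta=\theta^\star$. ∎

Theorem 3.3 rests on the following deterministic statement. It shows that an $L^2$-ball can meet the range of $\mathscr G$ in $n$ separated parts.

**Proposition 4.1 (Disconnected sublevel sets).** *Let $d=3$, $f_{\min}>0$ and $n\ge2$. There are a smooth $g>0$, a number $\lambda>0$, Lipschitz functionals $m_1,\dots,m_n:L^2\to[0,1]$ and functions $\theta^{(1)},\dots,\theta^{(n)}\in C_c^\infty$ such that:*

*a) $\|\mathscr G(\theta^{(k)})-\mathscr G(\theta^{(1)})\|\le\lambda/8$ and $m_k(\mathscr G(\theta^{(k)}))>0.7$ for all $k$;*

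*b) if $\theta\in\mathscr H$ and $\|\mathscr G(\theta)-\mathscr G(\theta^{(1)})\|\le2\lambda$, then one of the numbers $m_k(\mathscr G(\theta))$ exceeds $0.7$ and all the others are below $0.1$.*

**Proof.** Replace $(f,g,u)$ by $(f/f_{\min},g/f_{\min},-u)$. The equation becomes $-\operatorname{div}(f\nabla u)=g$ with $f\ge1$.

Let $\mathcal R$ be the $L^2$-closure of the set of solutions arising from $\theta\in C_c^\infty$. Every bounded measurable $f\ge1$ is a bounded almost everywhere limit of such conductivities. Hence $u_f\in\mathcal R$ for all these $f$.

*Step 1: the source.* Let $U\in H_0^1$ solve $-\Delta U=g_0$ for a constant $g_0>0$. Choose $x_0,\bar x\in\mathcal O$ with $U(\bar x)>U(x_0)$ and $\nabla U(\bar x)\ne0$. Scale $g_0$ so that $t:=U(\bar x)=U(x_0)+1$.

Put $R=1.01$ and $\kappa=4\pi R/(R-1)$. We will choose small constants $Q,\delta,\tau$ in this order, and then let $\eta\to0$. All terms $o(\cdot)$ and $O(\cdot)$ refer to this last limit.

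Let $\Sigma\subset\{U=t\}$ and $\Sigma'\subset\{U=t+\delta\}$ be small smooth closed discs near $\bar x$. Choose points $x_1,\dots,x_n$ within distance $3n\sqrt\eta$ of $x_0$ and at mutual distances at least $3\sqrt\eta$. Put $B_k=B(x_k,\eta)$ and $S_k=\partial B(x_k,R\eta)$.

Let $\pi_k\le R/|B_k|$ be a smooth probability density supported in $B_k$, and set
$$g=g_0+g_1,\qquad g_1=Q\eta\sum_{k=1}^n\pi_k .$$
Let $W\in H_0^1$ solve $-\Delta W=g_1$. By the Sobolev inequality,
$$\|\nabla W\|\lesssim\|g_1\|_{L^{6/5}}\le C_nQ\sqrt\eta .$$

Choose a smooth function $P$ with $P(0)=0$ and $P'$ supported in $(t,t+\delta)$, such that $F(y)=\int_0^yP'(z)^2\,dz$ increases from $0$ to $1$. Define
$$m_k(u)=\int\pi_kF(u).$$

*Step 2: ideal configurations.* Let $\mathcal V_0\subset H_0^1$ be the subspace of functions that are constant on $\Sigma$ and constant on $\Sigma'$. Let $\mathcal V_j\subset\mathcal V_0$ consist of those that are constant on $\Sigma\cup S_j$ and constant on $\Sigma'\cup\overline{B_j}$. Constancy is understood quasi-everywhere.

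Let $u_j$ be the projection of $U+W$ onto $\mathcal V_j$ in the Dirichlet inner product. By Lemma 4.4, $u_j\in\mathcal R$. The function $v_j=u_j-U$ belongs to $\mathcal V_0$ and satisfies
$$\int\nabla v_j\cdot\nabla\varphi=\int g_1\varphi\qquad\text{for all }\varphi\in\mathcal V_j. \tag{4.6}$$

We need four auxiliary functions.

* $\chi_j$ equals $1$ on $B(x_j,\eta^{3/4})$, vanishes outside $B(x_j,\eta^{1/2})$, and is affine in $\log|x-x_j|$ in between. Then $\|\nabla\chi_j\|_{L^3}=o(1)$.
* $\psi_j=\chi_jp_j$, where $p_j=\min(1,R\eta/|x-x_j|)$. Then $\|\nabla(\psi_j-p_j)\|_{L^2(\mathbb R^3)}=o(\sqrt\eta)$ and $\|\nabla p_j\|^2_{L^2(\mathbb R^3)}=4\pi R\eta$.
* $\phi_j$ equals $1$ on $B_j$, vanishes outside the sphere $S_j$, and is harmonic in between. Then $\|\nabla\phi_j\|^2=\kappa\eta$.
* $\zeta_j$ equals $1$ on $B(x_j,R\eta)$, is supported in $B(x_j,2\eta)$, and satisfies $|\nabla\zeta_j|\lesssim1/\eta$.

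Fix a ball $B_*$ around $x_0$ whose closure lies in $\mathcal O\setminus(\Sigma\cup\Sigma')$, and put $\|q\|_*=\|q\|_{H^1}+\|q\|_{H^2(B_*)}$. For $q\in\mathcal V_0$ with $\|q\|_*<\infty$, let $q_\Sigma$ and $q_{\Sigma'}$ be its values on the two discs, and define
$$E_jq=-\zeta_j\,(q-q(x_0))+(q_\Sigma-q(x_0))\,\psi_j+(q_{\Sigma'}-q_\Sigma)\,\phi_j .$$
Then $q+E_jq\in\mathcal V_j$. Since $H^2(B_*)$ embeds into $C^{1/2}\cap W^{1,6}$, the gradient of the first summand has $L^2$-norm $O(\eta^{3/4})\|q\|_*$.

The gradients of $p_j$ and $\phi_j$ are orthogonal, so
$$\|\nabla E_jU\|^2=\eta\,(4\pi R+\kappa\delta^2+o(1)).$$
As $U+E_jU\in\mathcal V_j$, the projection property gives
$$\|\nabla(v_j-W)\|\le\|\nabla(E_jU-W)\|. \tag{4.7}$$
In particular, $\|\nabla v_j\|=O(\sqrt\eta)$.

By the trace inequality on $\Sigma$ and $\Sigma'$, the two constant values of $u_j$ are $t+o(1)$ and $t+\delta+o(1)$. Hence $m_j(u_j)=1-o(1)$. Moreover, $v_j$ has mean $1+o(1)$ on $S_j$ and mean $1+\delta+o(1)$ on $\partial B_j$. The Laplacians of $p_j$ and $\phi_j$ are uniform measures on these spheres, so
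$$\int\nabla\psi_j\cdot\nabla v_j=\eta\,(4\pi R+o(1)),\qquad\int\nabla\phi_j\cdot\nabla v_j=\eta\,(\kappa\delta+o(1)).$$

Inserting $\varphi=q+E_jq$ into (4.6), we obtain
$$\int\nabla q\cdot\nabla v_j=\eta\,\Lambda(q)+o(\eta)\|q\|_*, \tag{4.8}$$
where
$$\Lambda(q)=Qq_{\Sigma'}+(n-1)Qq(x_0)-4\pi R\,(q_\Sigma-q(x_0))-\kappa\delta\,(q_{\Sigma'}-q_\Sigma).$$
The functional $\Lambda$ does not depend on $j$.

Given $\varphi\in L^2$, let $q\in\mathcal V_0$ solve $\int\nabla q\cdot\nabla w=\int\varphi w$ for all $w\in\mathcal V_0$. Interior regularity gives $\|q\|_*\lesssim\|\varphi\|$, and the left side of (4.8) equals $\int\varphi v_j$. Therefore
$$\|v_j\|=O(\eta),\qquad\|u_j-u_1\|=o(\eta). \tag{4.9}$$

For the next two steps, let $u=u_f$ for any bounded measurable $f\ge1$, and assume $\|u-u_1\|\le3\tau\eta$. Put $v=u-U$ and $m_k=m_k(u)$.

*Step 3: enough water must reach the high level.* Test the equation for $u$ with $F(u)$, and the equation for $U$ with $F(U)$. Since $f\ge1$,
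$$\|\nabla P(u)\|^2\le\int gF(u),\qquad\|\nabla P(U)\|^2=\int g_0F(U).$$
By convexity,
$$\|\nabla P(u)\|^2\ge\|\nabla P(U)\|^2-2\int\Delta[P(U)]\,\big(P(u)-P(U)\big).$$
Expand $P(u)$ and $F(u)$ to first order around $U$. Their second derivatives are bounded, and
$$2P'(U)\,\Delta[P(U)]+g_0F'(U)=\Delta[F(U)].$$
We obtain
$$Q\eta\sum_km_k=\int g_1F(u)\ge-\int\Delta[F(U)]\,v-C_\delta\|v\|^2 .$$

Apply (4.8) to $q=F(U)$, for which $q(x_0)=q_\Sigma=0$ and $q_{\Sigma'}=1$. This gives
$$-\int\Delta[F(U)]\,v_1=\eta\,(Q-\kappa\delta+o(1)).$$
Together with (4.9) and $\|v-v_1\|\le3\tau\eta$, it follows that
$$\sum_km_k\ge1-\frac{\kappa\delta+C_\delta\tau}{Q}-o(1). \tag{4.10}$$

*Step 4: the leakage is limited.* The energy inequality $\|\nabla u\|^2\le\int gu$ can be written as
$$\|\nabla v\|^2-\int g_1v\le\int g_1U-\int g_0v .$$
For $u_1$ and $v_1$ it holds with equality. Subtracting the two relations and completing the square gives
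$$\|\nabla(v-W/2)\|^2\le\|\nabla(v_1-W/2)\|^2+3g_0\tau\eta .$$
By (4.7) and the triangle inequality,
$$\|\nabla v\|\le\sqrt\eta\,\Big(\sqrt{4\pi R+\kappa\delta^2}+2C_nQ+\sqrt{3g_0\tau}+o(1)\Big). \tag{4.11}$$

On the other hand, the set $\{u>t\}\cap B_k$ has volume at least $m_k|B_k|/R$, and on it $\chi_kv\ge1-o(1)$. The isocapacitary inequality (Pólya and Szegő, 1951) states that, for $\varphi\in H^1_0$ and $y>0$,
$$\|\nabla\varphi\|^2\ge4\pi y^2\Big(\frac{3\,|\{\varphi\ge y\}|}{4\pi}\Big)^{1/3}.$$
Thus $\|\nabla(\chi_kv)\|^2\ge(1-o(1))\,4\pi\eta\,(m_k/R)^{1/3}$.

The $\chi_k$ have disjoint supports, and $\|v\nabla\chi_k\|\le\|v\|_{L^6}\|\nabla\chi_k\|_{L^3}=o(1)\|\nabla v\|$. Summing over $k$ yields
$$4\pi\eta\sum_km_k^{1/3}\le(1+o(1))\,R^{1/3}\|\nabla v\|^2. \tag{4.12}$$

*Step 5: conclusion.* Choose $Q$, then $\delta$, then $\tau$, and finally $\eta$ so small that (4.10)–(4.12) imply
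$$\sum_km_k\ge0.9,\qquad\sum_km_k^{1/3}\le1.1 .$$
Then $0.9\le1.1\,(\max_km_k)^{2/3}$, so $\max_km_k\ge(9/11)^{3/2}>0.7$. Every other $m_k$ is at most $\big(1.1-(9/11)^{1/2}\big)^3<0.1$.

Put $\lambda=\tau\eta$. By (4.9), we may also assume that $\|u_k-u_1\|\le\lambda/16$ and $m_k(u_k)>0.9$ for all $k$. Since $u_k\in\mathcal R$, we can choose $\theta^{(k)}\in C_c^\infty$ whose solutions are as close to $u_k$ as we wish. This gives a) and b). ∎

**Proof of Theorem 3.3.** Take $g$, $\lambda$, $m_k$ and $\theta^{(k)}$ from Proposition 4.1. Since $\Psi'$ is bounded and $f\ge f_{\min}$, the energy estimate gives, on all of $\mathscr H$,
$$\|\mathscr G(\theta)\|_{H^1}\le C,\qquad\|\mathscr G(\theta)-\mathscr G(\theta')\|\le C\|\theta-\theta'\|_\infty. \tag{4.13}$$

For $\theta_0\in\mathscr A_1$ write $e(\theta)=\mathscr G(\theta)-\mathscr G(\theta_0)$, and define
$$\mathscr W_k=\{\theta\in\mathscr H:\|e(\theta)\|\le\lambda,\ m_k(\mathscr G(\theta))\ge0.7\}.$$
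For small $\rho$, (4.13) and Proposition 4.1 have the following consequences.

* $\mathscr A_k\subset\mathscr W_k$, and $\|e\|\le\lambda/4$ on $\mathscr A_k$.
* $\bigcup_k\mathscr W_k=\{\|e\|\le\lambda\}$.
* The values of $m_k\circ\mathscr G$ on $\mathscr W_k$ and on $\mathscr W_l$, $l\ne k$, differ by at least $0.6$.

The last point gives the separation of the sets $\mathscr W_k$ and the lower bound on the prediction error.

Next we need a uniform law of large numbers. Stampacchia's estimate (Gilbarg and Trudinger, 2001, Theorem 8.16) states that
$$\|V_f[\operatorname{div}A+\beta]\|_\infty\lesssim\|A\|_{L^6}+\|\beta\|,$$
with a constant depending on $f$ only through $f_{\min}$. Also, $u=\mathscr G(\theta)$ satisfies $\|\nabla u\|_{L^6}\lesssim\|\Delta u\|\lesssim1+\|\theta\|_{C^1}$. Hence
$$\|\mathscr G(\theta)\|_\infty\le C,\qquad\|\mathscr G(\theta)-\mathscr G(\theta')\|_\infty\le C(1+\|\theta\|_{C^1})\|\theta-\theta'\|_\infty .$$

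An $H^\alpha$-ball of radius $\ell$ has $L^\infty$-entropy $O((\ell/\xi)^{3/\alpha})$ at accuracy $\xi$ (Giné and Nickl, 2016). So for fixed $K$, the class $\{\mathscr G(\theta):\|\theta\|_{H^\alpha}\le K\sqrt N\}$ has $L^\infty$-entropy $O(N^{3/\alpha})=o(N)$ at every fixed accuracy.

Put $Z_N(\theta)=\|Y-\mathscr G(\theta)\|_N^2-\|\varepsilon\|_N^2=\|e\|_N^2-2\langle\varepsilon,e\rangle_N$. Hoeffding's inequality, the Gaussian tail bound and a union bound over a net show that, with probability at least $1-e^{-cN}$,
$$\|\varepsilon\|_N\le2,\qquad\sup_{\|\theta\|_{H^\alpha}\le K\sqrt N}\big|Z_N(\theta)-\|e(\theta)\|^2\big|\le\lambda^2/8. \tag{4.14}$$

On this event, $Z_N\le3\lambda^2/16$ on $\bigcup_k\mathscr A_k$, where the penalty is $o(1)$. Now let $\|e(\theta)\|\ge\lambda$. If $\|\theta\|_{H^\alpha}\le K\sqrt N$, then $Z_N(\theta)\ge7\lambda^2/8$. Otherwise $Z_N(\theta)\ge-4$ and $r^2\|\theta\|_{H^\alpha}^2\ge K^2Nr^2\to\infty$. For large $N$ we conclude that
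$$J(\theta)\ge J(\vartheta)+\lambda^2/4\qquad\text{whenever }\|e(\theta)\|\ge\lambda\text{ and }\vartheta\in\textstyle\bigcup_k\mathscr A_k .$$
This proves ii).

By (4.13), each $\mathscr W_k$ is weakly sequentially closed, so $J$ attains its minimum over it. By the last display, the minimiser satisfies $\|e\|<\lambda$. By Proposition 4.1 b), it also satisfies $m_k>0.7$. It is therefore an interior point of $\mathscr W_k$, which proves i). ∎

**Proof of Corollary 3.4.** The posterior has density proportional to $\exp(-NZ_N/2)$ with respect to $\Pi_N$. By Fernique's theorem we can fix $K$ such that $\Pi_N(\|\theta\|_{H^\alpha}>K\sqrt N)\le e^{-(2+\lambda^2)N}$ for large $N$. On the event (4.14), where $Z_N\ge-4$ everywhere,
$$\int_{\{\|e\|>\lambda\}}e^{-NZ_N/2}\,d\Pi_N\le2e^{-7N\lambda^2/16}.$$

The ball $\mathscr A_k$ contains a ball of radius $\rho/2$ centred in the Cameron–Martin space of $\Pi'$. The Cameron–Martin formula therefore gives $\Pi_N(\mathscr A_k)\ge ce^{-Ca_N^2}=e^{-o(N)}$, and
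$$\int_{\mathscr W_k}e^{-NZ_N/2}\,d\Pi_N\ge e^{-3N\lambda^2/32-o(N)}.$$
Thus $\Pi(\|e\|>\lambda\,|D_N)\le e^{-cN}\,\Pi(\mathscr W_k|D_N)$.

We finish with the standard bottleneck argument, used also by Bandeira et al. (2023). By invariance, the law of the chain at each time is at most $\Pi(\cdot\,|D_N)/\Pi(\mathscr W_k|D_N)$. A step of size at most $\rho$ that leaves $\mathscr W_k$ must land in $\{\|e\|>\lambda\}$. A union bound over the $T$ steps completes the proof. ∎

### 4.3 Auxiliary results

The first lemma uses the Hilbert space concentration method familiar from Caponnetto and De Vito (2007).

**Lemma 4.2 (Sampling inequalities).** *Let $s>d/2$, $r=N^{-s/(2s+d)}$ and $\omega_N=(Nr^4)^{1/4}$. Then $\omega_N\to0$. For large $N$, with probability at least $1-\exp(-N^c)$, we have $\|\varepsilon\|_N\le2$ and (4.1) holds for all $v,w\in H^s$.*

**Proof.** We have $Nr^4=N^{-(2s-d)/(2s+d)}\to0$. By (2.1), $|w(x)|^2\lesssim r^{-d/s}|w|_r^2=Nr^2|w|_r^2$. So evaluation at $x$ is represented in the Hilbert space $(H^s,|\cdot|_r)$ by an element $k_x$ with $|k_x|_r^2\lesssim Nr^2$.

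Let $T_N=N^{-1}\sum_ik_{X_i}\otimes k_{X_i}$. Its mean represents the $L^2$ inner product, and $\mathbb E\|T_N-\mathbb ET_N\|_{HS}^2\lesssim Nr^4=\omega_N^4$. Changing one design point changes $T_N$ by $O(r^2)$ in Hilbert–Schmidt norm. By the bounded differences inequality, $\|T_N-\mathbb ET_N\|_{HS}\le\omega_N$ with probability at least $1-\exp(-c\,\omega_N^{-2})$. This gives the first inequality in (4.1).

Conditionally on such a design, $N^{-1}\sum_i\varepsilon_ik_{X_i}$ is centred Gaussian with covariance $T_N/N$. This operator has trace $O(r^2)$ and norm at most $2/N$. By Gaussian concentration, the vector has norm at most $Cr$ with probability at least $1-e^{-Nr^2/4}$. This gives the second inequality. The bound on $\|\varepsilon\|_N$ is the $\chi^2$ tail bound. ∎

**Lemma 4.3 (Elliptic estimates).** *Let $\|\theta\|_{C^1}\le M$, $f=\Psi(\theta)$ and $w=V_f[\operatorname{div}A+\beta]$. With constants depending on $\theta$ only through $M$:*

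*a) $\|w\|_{H^1}\lesssim\|A\|+\|\beta\|$, $\ \|V_f\beta\|_{H^2}\lesssim\|\beta\|$, and $\|w\|_{C^{3/2}}\lesssim\|A\|_{C^{1/2}}+\|\beta\|_\infty$.*

*b) If $\theta\in\mathscr H$, then $\|w\|_{H^{\alpha+1}}\lesssim\|A\|_{H^\alpha}+(1+\|\theta\|_{H^\alpha})\big(\|A\|_{C^{1/2}}+\|\beta\|_{C^\alpha}\big)$.*

**Proof.** Part a) is classical (Gilbarg and Trudinger, 2001, Theorems 8.3, 8.12, 8.33 and 8.34). For b), write
$$\Delta w=\operatorname{div}(A/f)+\nabla\log f\cdot(A/f-\nabla w)+\beta/f .$$
Regularity for the Dirichlet Laplacian and the Moser estimates show inductively that $w\in H^{\alpha+1}$, and that
$$\|w\|_{H^{\alpha+1}}\lesssim\|A\|_{H^\alpha}+(1+\|\theta\|_{H^\alpha})\big(\|A\|_\infty+\|\nabla w\|_\infty+\|\beta\|_{C^\alpha}\big)+\|w\|_{H^\alpha}.$$
Absorb the last term using (2.1), and apply a). ∎

It is known that thin, highly conducting fibres create nonlocal connections in three dimensions; see Camar-Eddine and Seppecher (2002). We need only the following special case.

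**Lemma 4.4 (Thin channels).** *In Step 2 of the proof of Proposition 4.1, $u_j$ is an $L^2$-limit of solutions $u_f$ with bounded measurable $f\ge1$.*

**Proof.** Choose disjoint smooth arcs $\Gamma,\Gamma'\subset\mathcal O$ as follows. The arc $\Gamma$ joins $S_j$ to $\Sigma$ outside the sphere and avoids $\Sigma'$. The arc $\Gamma'$ joins $\overline{B_j}$ to $\Sigma'$, avoids $\Sigma$, and meets $S_j$ in a single point $y$. For large $i$, the sets
$$\mathcal K_i=\big(S_j\setminus B(y,1/i)\big)\cup\Gamma\cup\Sigma,\qquad\mathcal K'=\overline{B_j}\cup\Gamma'\cup\Sigma'$$
are compact, connected and disjoint. Let $O_{i,\xi}$ be the union of their open $\xi$-neighbourhoods, where $\xi$ is small enough for these to be disjoint.

Take $f=1+T\,\mathbf 1_{O_{i,\xi}}$ and let $T\to\infty$. By the Dirichlet principle, $u_f$ converges in $L^2$ to the projection of $U+W$ onto the space $\mathcal V^{i,\xi}$ of $H^1_0$-functions that are constant on each of the two neighbourhoods.

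As $\xi\downarrow0$, the spaces $\mathcal V^{i,\xi}$ increase. An $H_0^1$-function that vanishes quasi-everywhere on a compact set is a limit of functions vanishing near that set (Adams and Hedberg, 1996, Theorem 9.1.3). Hence the closure of their union is the space $\mathcal V^i$ of functions that are constant quasi-everywhere on $\mathcal K_i$ and on $\mathcal K'$.

Arcs and points have zero capacity in $\mathbb R^3$, so the spaces $\mathcal V^i$ decrease to $\mathcal V_j$ as $i\to\infty$. Orthogonal projections onto a monotone sequence of closed subspaces converge strongly. A diagonal argument completes the proof. ∎
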